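\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\atanh}{artanh}
\DeclareMathOperator{\E}{E}
\newcommand{\EB}{E_{\mathrm B}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Bit-Wise Unequal Error Protection over the Binary Symmetric Channel:
Exact Error Exponents and a Sharp Threshold for Superposition Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bit-wise unequal error protection over the binary symmetric
channel without feedback. One block carries special bits at rate $R_1$ and
ordinary bits at rate $R_2$. The ordinary bits require only a vanishing error
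probability, and we seek the best error exponent of the special bits. We find
an explicit threshold $R^\circ$, equal to about $0.70$ times the capacity at
crossover probability $0.1$, and show that i) for $R_2\le R^\circ$, all codes
obey a sphere-packing bound that is attained by superposition coding for every
$R_1$ above a critical rate, and also for a single special bit, and ii) for
every $R_2>R^\circ$, this bound is false: near capacity it is exceeded by a
code with a third layer that operates at its own decoding threshold.

The converse rests on an isoperimetric inequality. Among channel inputs with a
given, sufficiently small output entropy and decoding sets of a given size, a
Hamming sphere inside a Hamming ball is asymptotically the hardest pair for the
noise to separate. We prove it with a test channel that is chosen one symbol at
a time from the posterior distribution of the codeword.
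\end{abstract}

\section{Introduction}
A transmission block is often shared by data of unequal importance, such as a
header and its payload, or packets of a stream with different deadlines. The
basic model for this situation is bit-wise unequal error protection (UEP), in
which two independent messages share a codeword and have separate error
criteria. In their study of streaming transmission, Lee, Tan, and Khisti
\cite{LTK16} singled out this model as the one behind the converse problem for
streaming. They noted that its error exponents are open even when the messages
have a common deadline. Their later converse \cite{LTK17} treats streams in
which all messages have the same error requirement, and it does not resolve the
UEP problem.

Codes with unequal protection go back to Masnick and Wolf \cite{MW67}, and
Bassalygo \emph{et al.} \cite{Bas79} bounded their rates in terms of minimum
distances. The error exponent problem was formulated by Borade, Nakibo\u{g}lu,
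and Zheng \cite{BNZ09}. They proved that, without feedback, not even one bit has
a positive exponent when the overall rate approaches capacity. Exact answers are
available for variable-length codes with feedback \cite{BNZ09,NGZC13}, and for
the different, message-wise problem \cite{Csi80,BNZ09}. Below capacity and
without feedback, achievable exponents follow from superposition coding
\cite{Cov72}, as analyzed by K\"orner and Sgarro \cite{KS80}, Kaspi and Merhav
\cite{KM11}, and Averbuch and Merhav \cite{AM18}. Those analyses concern random
ensembles and give no matching converse for arbitrary codes. A recent converse of
Tan \cite{Tan26} shows that superposition coding is second-order optimal for the
Gaussian broadcast channel, but it concerns fixed error probabilities and
receivers of different strengths. To our knowledge, the exponent of the special
bits has not been determined for the binary symmetric channel (BSC) at any
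ordinary rate strictly between zero and capacity.

In this paper, we study the problem of \cite{BNZ09} for the BSC. There is a
natural candidate for the best code. The special message selects a center, the
ordinary message selects a codeword on a Hamming sphere around it, and the
special message is decoded by finding the nearest center. The sphere is as
small as the ordinary rate permits. We ask whether any other arrangement of the
codewords can do better.

The answer depends on the ordinary rate. Up to an explicit threshold, we prove a
sphere-packing bound for all codes that matches the candidate above a critical
rate, as the classical bound \cite{SGB67} does for a single message. It also
yields the exponent of a single special bit in closed form. Beyond the
threshold, the candidate is strictly suboptimal near capacity, already in the
leading term of the exponent.

For the converse, a memoryless test channel does not suffice. The most harmful
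noise pushes the codeword away from the center of its cloud, and a general code
has no centers. We therefore push each symbol away from its posterior mean given
the outputs generated so far. We restrict the test channels by a fixed-input
version of the less noisy order of K\"orner and Marton \cite{KM77}. The
entropy of the true output then limits the posterior biases, through a chain
rule argument in the spirit of Wyner and Ziv \cite{WZ73}. The order of the
symbols is chosen adaptively too, which keeps the remaining problem below the
threshold. For the improved code, we use an effect visible in \cite{KM11,AM18}:
the sparsity of the codebook within a cloud can help to identify the cloud.

Section~\ref{sec:model} defines the model. Section~\ref{sec:main} states the
results, which are proved in Section~\ref{sec:proof}.
Section~\ref{sec:conclusion} discusses what remains open.

\subsection{Notation}
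Logarithms are natural, and $[1:M]=\{1,\dots,M\}$. Channel inputs and outputs
take values in $\{-1,1\}$, and $\mathbf x\odot\mathbf y$ is the componentwise
product. We use the following notation throughout.
\begin{itemize}
\item $W$ is the BSC with crossover probability $p\in(0,1/2)$, and
$\theta:=1-2p$, $J:=\atanh\theta$.
\item $P_m$ is the distribution on $\{-1,1\}$ with mean $m$, and
$d(a\|b):=D(P_a\|P_b)$.
\item $f(a):=d(a\|0)$. Thus $f'=\atanh$, $f(\tanh u)=u\tanh u-\log\cosh u$, and
the capacity of $W$ is $C=f(\theta)$.
\item A binary channel $V$ is identified with the pair $(\xi,\zeta)$, where
$\xi=\E[Y|X=1]$ and $\zeta=-\E[Y|X=-1]$. For input mean $m$, its output mean and
its divergence from $W$ are
\[
\nu_V(m):=\tfrac{1+m}{2}\xi-\tfrac{1-m}{2}\zeta,\qquad
D_m(V):=D(V\|W|P_m).
\]
\end{itemize}

\section{Model}\label{sec:model}
\begin{definition}[UEP code]
An $(n,M_1,M_2,\epsilon_1,\epsilon_2)$-UEP code consists of
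\begin{itemize}
\item a special message $G_1$ and an ordinary message $G_2$, independent and
uniform on $[1:M_1]$ and $[1:M_2]$,
\item an encoder that maps $(G_1,G_2)$ to an input $\mathbf X\in\{-1,1\}^n$, and
\item a decoder that maps the output $\mathbf Z$ of $W^n$ to estimates
$(\hat G_1,\hat G_2)$,
\end{itemize}
such that $\Pr(\hat G_k\ne G_k)\le\epsilon_k$ for $k=1,2$.
\end{definition}

\begin{definition}[Exponents of the special bits]
For $R_1>0$ and $R_2\ge0$, $E(R_1,R_2)$ is the supremum of
$\liminf_n-\frac1n\log\epsilon_{1,n}$ over sequences of UEP codes with
$\epsilon_{2,n}\to0$ and $\liminf_n\frac1n\log M_{k,n}\ge R_k$ for $k=1,2$. The
single-bit exponent $E_{\mathrm b}(R_2)$ is defined in the same way with
$M_{1,n}=2$.
\end{definition}

\section{Main Results}\label{sec:main}
For $0\le R_2<C$, let $m\in(0,1]$ solve $f(\theta m)=C-R_2$. Equivalently,
$I(P_m,W)=R_2$. Define
\begin{align}
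\Psi(t,m)&:=-\frac{1+m}{2}\log\frac{\cosh(J-t)}{\cosh J}
            -\frac{1-m}{2}\log\frac{\cosh(J+t)}{\cosh J},\\
\nu(t,m)&:=\partial_t\Psi(t,m)
 =\frac{1+m}{2}\tanh(J-t)-\frac{1-m}{2}\tanh(J+t),\\
\EB(R_1,R_2)&:=\max_{0\le t\le J}\{\Psi(t,m)-t\nu\},\qquad
 \text{where }\nu\ge0,\ f(\nu)=R_1. \label{eq:EB}
\end{align}
This is the exponent of the probability that the noise moves a word at distance
$n(1-m)/2$ from a center out of the Hamming ball of volume $2^ne^{-nR_1}$ around
that center. The critical rate is $R_{\mathrm{cr}}(R_2):=f(\tanh t_1)$, where
$t_1$ solves $\nu(t_1,m)=\tanh t_1$. It lies in $(0,C-R_2)$. The threshold is
\begin{equation}
R^\circ:=C-f(\theta m_0),\qquad\text{where}\quad
\frac{\atanh(\theta m_0)+J}{1+m_0}=\frac{\theta}{1-\theta^2m_0^2}.
\label{eq:m0}
\end{equation}
Appendix~\ref{app:m0} shows that \eqref{eq:m0} has a unique solution
$m_0\in(0,1)$, and that $m_0>1/2$.

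\begin{theorem}[Exact exponents]\label{thm:exact}
Let $0\le R_2\le R^\circ$. For every $0<R_1<C-R_2$,
\begin{equation}
E(R_1,R_2)\le\EB(R_1,R_2), \label{eq:sp}
\end{equation}
with equality if $R_1\ge R_{\mathrm{cr}}(R_2)$. Moreover,
\begin{equation}
E_{\mathrm b}(R_2)=\EB(0,R_2)=\Psi(t_\infty,m),\qquad
\text{where }\sinh 2t_\infty=m\sinh 2J. \label{eq:bit}
\end{equation}
\end{theorem}

For the next statements, put $\sigma^2:=(1-\theta^2)\atanh^2(\theta m)$.

\begin{theorem}[Beyond the threshold]\label{thm:beyond}
Let $R^\circ<R_2<C$. Then
\begin{equation}
\liminf_{\Delta\downarrow0}\frac{E(C-R_2-\Delta,R_2)}{\Delta^2}>\frac1{2\sigma^2}.
\end{equation}
\end{theorem}

As $t\downarrow0$, we have
$f(\theta m)-f(\nu(t,m))\sim(1-\theta^2)t\atanh(\theta m)$ and
$\Psi(t,m)-t\nu(t,m)\sim(1-\theta^2)t^2/2$. Hence
$\EB(C-R_2-\Delta,R_2)\sim\Delta^2/(2\sigma^2)$, and the two theorems give the
following dichotomy.

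\begin{corollary}
For $0\le R_2<C$, the following are equivalent: i) $R_2\le R^\circ$;
ii) $E(R_1,R_2)=\EB(R_1,R_2)$ for all $R_1\in[R_{\mathrm{cr}}(R_2),C-R_2)$;
iii) $E(C-R_2-\Delta,R_2)\sim\Delta^2/(2\sigma^2)$ as $\Delta\downarrow0$.
\end{corollary}

At $R_2=0$, \eqref{eq:sp} is the classical sphere-packing bound and $\sigma^2$
is the channel dispersion. For $0<R_2\le R^\circ$, the special bits see the
strictly smaller dispersion $\sigma^2$. Table~\ref{tab} gives values of the
threshold. As an example, for $p=0.1$ and $R_2=C/2$, a single special bit has
optimal exponent about $0.319$. Time sharing gives about $0.255$, and the
converse that ignores the ordinary bits gives about $0.511$.

\begin{table}[h]
\centering
\caption{Approximate values of the threshold}\label{tab}
\begin{tabular}{c|cccc}
$p$ & $\to1/2$ & $0.1$ & $0.01$ & $0.001$\\ \hline
$m_0$ & $0.50$ & $0.57$ & $0.70$ & $0.78$\\
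$R^\circ/C$ & $0.75$ & $0.70$ & $0.60$ & $0.50$
\end{tabular}
\end{table}

\section{Proofs of the Main Theorems}\label{sec:proof}
We begin with a variational form of $\EB$. For $m\in[0,1]$ and $r,\rho\ge0$, let
\begin{align}
F(r,m)&:=\min\{D_m(V): f(\nu_V(m))\le r\},\\
\phi_\rho(m)&:=\min_V\{D_m(V)+\rho f(\nu_V(m))\}.
\end{align}
If $g$ and $h$ are convex and continuous on a compact convex set, the minimax
theorem gives
\begin{equation}
\min\{g:h\le r\}=\sup_{\rho\ge0}\min\{g+\rho(h-r)\}, \label{eq:minimax}
\end{equation}
where both sides are infinite if the constraint cannot be met. In particular,
$F(r,m)=\sup_{\rho\ge0}\{\phi_\rho(m)-\rho r\}$.

Let $V_t(y|x)\propto W(y|x)e^{-ty}$, that is,
$V_t=(\tanh(J-t),\tanh(J+t))$. Its output mean $\nu(t,m)$ decreases from
$\theta m$ at $t=0$ and reaches zero at some $t_\infty\le J$. Solving
$\nu(t_\infty,m)=0$ gives the value in \eqref{eq:bit}. Every $V$ satisfies
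\begin{equation}
D_m(V)=\Psi(t,m)-t\nu_V(m)+D(V\|V_t|P_m). \label{eq:pyth}
\end{equation}
It follows that $F(r,m)$ equals the maximum in \eqref{eq:EB} with $R_1=r$. In
particular, $F$ is continuous, $F(R_1,m)=\EB(R_1,R_2)$, and
$F(0,m)=\Psi(t_\infty,m)$.

Both code constructions use the following standard fact.

\begin{lemma}[Inner code]\label{lem:inner}
Let $(S,X)$ have a finite joint distribution with $X\in\{-1,1\}$, and let $Z$ be
the output of $W$ for input $X$. There are codes for $W$ with rate tending to
$I(X;Z)$ and vanishing average error probability, together with lists
$\mathcal S_n$ of at most $e^{nI(S;Z)}$ sequences, such that each codeword is
paired with some $\mathbf s\in\mathcal S_n$, and the joint types of these pairs
converge uniformly to $P_{SX}$.
\end{lemma}

This is the superposition coding theorem \cite{Cov72,CK11} with both layers
decoded by one receiver. Take layer rates that increase slowly to $I(S;Z)$ and
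$I(X;Z|S)$, and discard the vanishing fraction of atypical codewords.

\subsection{Proof of Theorem \ref{thm:exact}: achievability}\label{sec:ach}
\subsubsection{Encoding}
Take an inner code $\{\mathbf v(g_2)\}$ from Lemma~\ref{lem:inner} with
$X\sim P_m$ and constant $S$. Draw $M_1=\lceil e^{nR_1}\rceil$ independent
uniform centers $\mathbf c(g_1)\in\{-1,1\}^n$, and send
$\mathbf c(G_1)\odot\mathbf v(G_2)$. For a single special bit, use the all-ones
word and its negative as the centers.

\subsubsection{Decoding}
Let $\hat G_1$ maximize $\langle\mathbf c(g_1),\mathbf Z\rangle$. Then apply the
inner decoder to $\mathbf c(\hat G_1)\odot\mathbf Z$.

\subsubsection{Error analysis}
The word $\mathbf Z':=\mathbf c(G_1)\odot\mathbf Z$ is the output of $W^n$ for
input $\mathbf v(G_2)$. Hence $\epsilon_2\le\epsilon_1+o(1)$, and
$\E e^{-t\sum_iZ'_i}=e^{-n\Psi(t,m)+o(n)}$. For a single bit, an error requires
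$\sum_iZ'_i\le0$, so the Chernoff bound gives the exponent $\Psi(t_\infty,m)$.

For $R_1\ge R_{\mathrm{cr}}(R_2)$, choose $t<t_\infty$ such that $\nu:=\nu(t,m)$
satisfies $f(\nu)=R_1$. Put $u:=\atanh\nu$ and $\rho:=t/u$, so that $\rho\le1$.
Given $\mathbf Z'$, an incorrect center scores at least as well as the correct
one with probability at most $\exp\{-u\sum_iZ'_i+n\log\cosh u\}$. The union
bound and $\min\{1,x\}\le x^\rho$ show that the error probability, averaged over
the centers, is at most
\[
\exp\{-n[\Psi(t,m)-\rho\log\cosh u-\rho R_1]+o(n)\}
=\exp\{-n[\Psi(t,m)-t\nu]+o(n)\}.
\]
Some choice of centers therefore attains $\EB(R_1,R_2)$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:exact}: converse}
Write $a(m):=f(\theta m)$. For $\chi\ge0$, let $\hat m(\chi)\in[0,1]$ solve
$a(\hat m(\chi))=\min\{\chi,C\}$. The converse follows from this isoperimetric
inequality.

\begin{proposition}\label{prop:iso}
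Let $\chi\ge a(m_0)$, $r\ge0$, and $0<\delta<1$, and let $n$ be sufficiently
large in terms of $p$ and $\delta$. Let $\mathbf X$ have any distribution on
$\{-1,1\}^n$, and let $\mathbf Z$ be its output through $W^n$. If
\[
n\log2-H(\mathbf Z)\le(1-\delta)n\chi\qquad\text{and}\qquad
|\cD|\le2^ne^{-n(r+\delta)},
\]
then
\begin{equation}
\Pr(\mathbf Z\notin\cD)\ge\frac\delta2\exp\{-n[F(r,\hat m(\chi))+\delta]\}.
\end{equation}
\end{proposition}

We prove the proposition in the first four steps and apply it in the fifth.

\subsubsection{Admissible test channels}
Let $\cV(m)$ be the set of channels $V=(\xi,\zeta)$ with $\xi+\zeta\ge\theta$
and
\begin{equation}
d(\nu_V(\pi)\|\nu_V(m))\le d(\theta\pi\|\theta m)\qquad
\text{for all }\pi\in[-1,1]. \label{eq:adm}
\end{equation}
This set is compact and convex, and it contains $W$. Suppose that $X\sim P_m$,
that $S$ is arbitrary side information, and that $Y$ and $Z$ are obtained from
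$X$ through $V\in\cV(m)$ and $W$. Averaging \eqref{eq:adm} over $\pi=\E[X|S]$
gives
\begin{equation}
I(S;Y)\le I(S;Z). \label{eq:ln}
\end{equation}
Define
\[
\bar\phi_\rho(m):=\min_{V\in\cV(m)}\{D_m(V)+\rho f(\nu_V(m))\}\ge\phi_\rho(m).
\]
The single-letter estimate that we need is Lemma~\ref{lem:key}, stated at the end
of this subsection.

\subsubsection{Sequential construction}
Given $\mathbf X$, we generate a test output $\mathbf Y$ one coordinate at a
time. We maintain two budgets, initially $A=n\chi$ and $B=nr$. Suppose that the
set $\cN$ of unused coordinates has size $N$. For $i\in\cN$, let $m_i$ be the
conditional mean of $X_i$ given the test outputs generated so far. Choose
$i\in\cN$ with the smallest $|m_i|$. We describe the step for $m_i\ge0$; if
$m_i<0$, it is applied to $-X_i$ and the output is negated.

Call the step \emph{regular} if $a(m_i)\le A/N$ and all earlier steps were
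regular. Let
\[
U_N(A,B):=N\,F(B/N,\hat m(A/N)),\qquad U_0:=0.
\]
In a regular step, choose $V\in\cV(m_i)$ with $f(\nu_V(m_i))\le B$ and
\begin{equation}
D_{m_i}(V)+U_{N-1}\big(A-a(m_i),\,B-f(\nu_V(m_i))\big)\le U_N(A,B).
\label{eq:dp}
\end{equation}
In any other step, choose $V=W$. Draw $Y_i$ from $V(\cdot|X_i)$, subtract
$a(m_i)$ from $A$, and subtract $f(\nu_V(m_i))$ from $B$. All choices are
deterministic functions of the earlier test outputs.

We must show that the choice in \eqref{eq:dp} is possible. A regular step does
not decrease $A/N$, so $m^*:=\hat m(A/N)\ge m_0$. Put
$m':=\hat m((A-a(m_i))/(N-1))$; for $N=1$, omit all terms involving $m'$. The
quantity $a(m_i)+(N-1)a(m')$ is at most $A$ and at most $NC$, so it is at most
$Na(m^*)$. Lemma~\ref{lem:key} then gives
\begin{equation}
\bar\phi_\rho(m_i)+(N-1)\phi_\rho(m')\le N\phi_\rho(m^*)\qquad
\text{for all }\rho\ge0. \label{eq:super}
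\end{equation}
Now minimize $D_{m_i}(V)+(N-1)D_{m'}(V')$ over $V\in\cV(m_i)$ and arbitrary
$V'$, subject to $f(\nu_V(m_i))+(N-1)f(\nu_{V'}(m'))\le B$. By
\eqref{eq:minimax} and \eqref{eq:super}, the minimum is at most
$\sup_{\rho\ge0}\{N\phi_\rho(m^*)-\rho B\}=U_N(A,B)$. The minimizing $V$
satisfies \eqref{eq:dp}.

Let $a_l$, $D_l$, and $\nu_l$ denote the values of $a(m_i)$, $D_{m_i}(V)$, and
$\nu_V(m_i)$ at step $l$. If all $n$ steps are regular, then
\begin{equation}
\sum_{l}f(\nu_l)\le nr,\qquad\sum_{l}D_l\le nF(r,\hat m(\chi)),
\label{eq:budgets}
\end{equation}
where the second bound follows by telescoping \eqref{eq:dp}.

\subsubsection{Probability of regularity}
Let $\mathbf Z$ be the output of $W^n$, conditionally independent of $\mathbf Y$
given $\mathbf X$. After step $l$, let
$K_l:=|\cN|\log2-H(\mathbf Z_{\cN})$, where the entropy is computed under the
conditional distribution given the realized test outputs. Let $i$ be the next
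coordinate and $\cN':=\cN\setminus\{i\}$. Under that conditional distribution,
\eqref{eq:ln} with $S=\mathbf Z_{\cN'}$ shows that the expected value of
$K_{l+1}$ is
\[
|\cN'|\log2-H(\mathbf Z_{\cN'}|Y_i)
\le|\cN'|\log2-H(\mathbf Z_{\cN'}|Z_i)=K_l-a(m_i).
\]
Thus $\Sigma_l:=K_l+\sum_{k\le l}a_k$ is a nonnegative supermartingale with
$\Sigma_0\le(1-\delta)n\chi$. By Ville's inequality,
$\Pr(\max_l\Sigma_l\ge n\chi)\le\Sigma_0/(n\chi)\le1-\delta$.

On the complementary event, $K_l$ never exceeds the current budget $A$.
Subadditivity of entropy gives $\sum_{i\in\cN}a(m_i)\le K_l$, so the selected
coordinate satisfies $a(m_i)\le A/N$. Hence all steps are regular, and
\eqref{eq:budgets} holds, with probability at least $\delta$.

\subsubsection{Change of measure}
Let $\mathbb Q$ be the distribution of $(\mathbf X,\mathbf Y)$ and $\mathbb P$
that of $(\mathbf X,\mathbf Z)$. Write $X_{(l)}$, $Y_{(l)}$, $m_{(l)}$, and
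$V_{(l)}$ for the input, output, posterior mean, and channel at step $l$, after
the sign change if there is one. Then
\[
\log\big(2^n\mathbb Q(\mathbf Y)\big)=\sum_l\log(1+\nu_lY_{(l)}),\qquad
\log\frac{\mathbb Q(\mathbf X,\mathbf Y)}{\mathbb P(\mathbf X,\mathbf Y)}
=\sum_l\ell_l,\qquad
\ell_l:=\log\frac{V_{(l)}(Y_{(l)}|X_{(l)})}{W(Y_{(l)}|X_{(l)})}.
\]
The first sum differs from $\sum_lf(\nu_l)$ by a martingale with variance
$O(n)$.

For the second sum, let $\E'_l$ denote expectation given $\mathbf X$ and the
test outputs before step $l$. The sum $\sum_l(\ell_l-\E'_l\ell_l)$ is a
martingale with variance $O(n)$. Moreover,
$\E'_l\ell_l=D_l+h_l(X_{(l)}-m_{(l)})$, where $h_l$ depends only on the earlier
test outputs and $|h_l|\le\log(1/p)$. Writing $V_{(l)}=(\xi,\zeta)$ and
$\alpha_l:=(\xi+\zeta)/2\ge\theta/2$, we have
\[
\alpha_l(X_{(l)}-m_{(l)})=(Y_{(l)}-\nu_l)-(Y_{(l)}-\E'_lY_{(l)}).
\]
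The two terms on the right are bounded martingale differences, the first for the
filtration of the test outputs and the second for that filtration enlarged by
$\mathbf X$. Therefore $\sum_l(\ell_l-D_l)$ has second moment $O(n)$. All the
constants depend only on $p$.

By Chebyshev's inequality and \eqref{eq:budgets}, for large $n$ there is an
event $\mathcal G$ with $\mathbb Q(\mathcal G)\ge3\delta/4$ on which
\[
\mathbb Q(\mathbf Y)\le2^{-n}e^{n(r+\delta/2)},\qquad
\mathbb P(\mathbf X,\mathbf Y)\ge
e^{-n[F(r,\hat m(\chi))+\delta]}\,\mathbb Q(\mathbf X,\mathbf Y).
\]
The first bound gives
$\mathbb Q(\mathcal G\cap\{\mathbf Y\in\cD\})\le e^{-n\delta/2}\le\delta/4$.
Summing the second over $\mathcal G\cap\{\mathbf Y\notin\cD\}$ proves
Proposition~\ref{prop:iso}.

\subsubsection{Application to codes}
Consider a sequence of codes with rates $R_1>0$ and $R_2\le R^\circ$. By Markov's
inequality, some value $g_1$ has a decoding set $\cD$ with
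$|\cD|\le4\cdot2^n/M_1$ and conditional error probabilities at most
$4\epsilon_1$ and $4\epsilon_2$. Condition on $G_1=g_1$. By Fano's inequality,
for large $n$,
\[
n\log2-H(\mathbf Z)=nC-I(\mathbf X;\mathbf Z)\le n(C-R_2+\delta).
\]
Apply Proposition~\ref{prop:iso} with $\chi=(C-R_2+\delta)/(1-\delta)\ge a(m_0)$
and $r=R_1-2\delta$. Letting $\delta\downarrow0$ and using the continuity of $F$
gives \eqref{eq:sp}.

If $M_1=2$, one of the two decoding sets has $|\cD|\le2^{n-1}$, and the
conditional error probabilities are at most $2\epsilon_1$ and $2\epsilon_2$. Let
$\cD'$ consist of the words at Hamming distance more than $n\sqrt\delta$ from the
complement of $\cD$. The bounded differences inequality \cite{BLM13} gives
$|\cD'|\le2^ne^{-n\delta}$ for large $n$. Every word outside $\cD'$ is within
distance $n\sqrt\delta$ of a word outside $\cD$. So, for $\delta<1/4$ and with
$h$ the binary entropy function,
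\[
\Pr(\mathbf Z\notin\cD')\le
e^{nh(\sqrt\delta)}\Big(\frac{1-p}{p}\Big)^{n\sqrt\delta}\Pr(\mathbf Z\notin\cD).
\]
Apply Proposition~\ref{prop:iso} to $\cD'$ with $r=0$ and the same $\chi$.
Letting $\delta\downarrow0$ gives $E_{\mathrm b}(R_2)\le F(0,m)$.
\hfill$\blacksquare$

The lemma used in \eqref{eq:super} is proved in Appendix~\ref{app:key}.

\begin{lemma}\label{lem:key}
For every $\rho\ge0$ and $m^*\in[m_0,1]$, there is $\mu\ge0$ such that
\begin{equation}
\bar\phi_\rho(m)\le\phi_\rho(m^*)+\mu\,[a(m)-a(m^*)]\qquad
\text{for all }m\in[0,1].
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:beyond}}
Here $0<m<m_0$. Put $z:=\theta m$, $j:=\atanh z$, and $R_1:=f(z)-\Delta$.

\subsubsection{Encoding}
Let $S$ equal $m_0$ with probability $(1+m)/(1+m_0)$ and $-1$ otherwise, and let
$\E[X|S]=S$. Then $X\sim P_m$ and $I(S;Z)=\E f(\theta S)-f(z)$. Take the inner
code of Lemma~\ref{lem:inner} for this pair, and add random centers as in
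Section~\ref{sec:ach}. The list $\mathcal S_n$ is a middle layer between the
centers and the codewords.

\subsubsection{Decoding}
Define
\[
L_1(\mathbf y):=\sum_i\log(1+zy_i),\qquad
L_2(\mathbf y,\mathbf s):=\sum_i\log(1+\theta s_iy_i)-nI(S;Z).
\]
Let $\gamma:=R_1+\Delta^{3/2}$. Let $\cD$ be the set of $\mathbf y$ such that
$L_1(\mathbf y)\ge n\gamma$, or $L_2(\mathbf y,\mathbf s)\ge n\gamma$ for some
$\mathbf s\in\mathcal S_n$. The decoder looks for a unique $g_1$ with
$\mathbf c(g_1)\odot\mathbf Z\in\cD$, and then applies the inner decoder.

\subsubsection{Error analysis}
For uniform $\mathbf y$, both $e^{L_1}$ and $\sum_{\mathbf s}e^{L_2}$ have mean
at most one. Hence $|\cD|\le2\cdot2^ne^{-n\gamma}$, and the probability that an
incorrect center is accepted has exponent at least $\Delta^{3/2}$.

Fix $\lambda\in[0,1]$, and let $\mathbf s$ be paired with the transmitted inner
codeword. If the correct center is rejected, then
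\[
(1-\lambda)L_1(\mathbf Z')+\lambda L_2(\mathbf Z',\mathbf s)<n\gamma .
\]
Given the inner codeword, the left side is a sum of independent bounded
variables. Its mean is $nf(z)+o(n)$ and its variance is
$n\sigma_\lambda^2+o(n)$, where
\[
\sigma_\lambda^2:=(1-\theta^2)\,
\E\big[\big((1-\lambda)j+\lambda\atanh(\theta S)\big)^2\big].
\]
Since $f(z)-\gamma=\Delta-\Delta^{3/2}$, Bernstein's inequality \cite{BLM13}
gives this event an exponent of at least $(1-o(1))\Delta^2/(2\sigma_\lambda^2)$
as $\Delta\downarrow0$. This is smaller than $\Delta^{3/2}$ for small $\Delta$,
so it is achievable for the special bits. As before, $\epsilon_2\to0$.

Finally, $\sigma_0^2=\sigma^2$, and the derivative of $\sigma_\lambda^2$ at
$\lambda=0$ is $2(1-\theta^2)j\,(\E\atanh(\theta S)-j)$. By \eqref{eq:chord},
\[
\E\atanh(\theta S)=-J+\frac{1+m}{1+m_0}\big(\atanh(\theta m_0)+J\big)<j .
\]
Thus $\sigma_\lambda^2<\sigma^2$ for small $\lambda>0$. \hfill$\blacksquare$

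\section{Conclusion}\label{sec:conclusion}
We determined the error exponent of the special bits over the BSC for ordinary
rates up to $R^\circ$, both above the critical rate and for a single bit. We also
showed that $R^\circ$ is exactly the largest ordinary rate at which
Hamming-sphere superposition remains optimal all the way to capacity. Beyond it,
a middle layer that costs no rate supplies a second test for the cloud, and the
noise must defeat both tests.

This does not settle bit-wise UEP in full. For $R_2>R^\circ$, the optimal
exponent remains unknown, and we do not claim that three layers suffice. For a
single bit, \eqref{eq:bit} may hold beyond $R^\circ$. For
$0<R_1<R_{\mathrm{cr}}(R_2)$, our bounds do not meet; at $R_2=0$ this is the
classical problem of the reliability function at low rates. Other channels,
positive exponents for the ordinary bits, and the combination of unequal
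protection with the different deadlines of \cite{LTK16} are also left open.

\appendices
\section{The Threshold}\label{app:m0}
In both appendices, we write
\[
z:=\theta m,\qquad j:=\atanh z,\qquad \Omega:=\frac1{1-z^2}=\cosh^2j,\qquad
\beta:=\frac{1-m}2,\qquad\bar\beta:=\frac{1+m}2 .
\]
A prime denotes a derivative in $m$. A subscript $s$ or $0$ on these and related
quantities denotes evaluation at $m=s$ or $m=m_0$. Let
$\Gamma(m):=j+J-(1+m)\theta\Omega$, so that \eqref{eq:m0} reads
$\Gamma(m_0)=0$. We have $\Gamma'=-(1+m)\theta\Omega'<0$ for $m>0$, and
$\Gamma(1)=2J-2\theta/(1-\theta^2)<0$. Also,
\[
\Gamma(1/2)=\sum_{k\ge0}\theta^{2k+1}
\Big[\frac{1+2^{-2k-1}}{2k+1}-\frac{3}{2\cdot4^k}\Big]>0,
\]
because the brackets vanish for $k=0,1$ and are positive for $k\ge2$. Hence
$m_0$ is unique and lies in $(1/2,1)$. The derivative of $(j+J)/(1+m)$ is
$-\Gamma/(1+m)^2$, so
\begin{equation}
\frac{j+J}{1+m}>\frac{j_0+J}{1+m_0}=\theta\Omega_0\qquad
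\text{for }0\le m<m_0. \label{eq:chord}
\end{equation}

\section{Proof of Lemma \ref{lem:key}}\label{app:key}
The case $\rho=0$ follows by taking $V=W$ and $\mu=0$, so fix $\rho>0$. We show
that $\phi_\rho$ is concave as a function of $a(m)$ and equals $\bar\phi_\rho$
for $m\ge m_0$. We then show that, for $m<m_0$, its curvature absorbs the
difference $\bar\phi_\rho-\phi_\rho$. Both functions vanish at $m=0$, so we
assume $m>0$.

\subsection{The tilted channel}
For $0\le t\le t_\infty\le J$, write $V_t=(\xi,\zeta)$, and note that
$0\le\xi\le\theta\le\zeta$. Put
\[
\nu:=\nu(t,m),\qquad u:=\atanh\nu,\qquad y:=z-\nu,\qquad
\eta:=(1-\theta^2)\sinh^2t,\qquad\alpha:=\frac{\xi+\zeta}2 .
\]
The addition formulas for the hyperbolic functions give
\begin{equation}
\alpha=\frac\theta{1+\eta},\qquad
y=(1-\theta^2)\sinh t\cosh t\,(1+\nu\tanh t). \label{eq:y}
\end{equation}
Furthermore, $\partial_m\nu=\alpha$ and
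$-\partial_t\nu=\bar\beta(1-\xi^2)+\beta(1-\zeta^2)=1-\nu^2-\alpha^2(1-m^2)$.
Hence
\[
w:=-\partial_tu=1-\frac{\alpha^2(1-m^2)}{1-\nu^2}\in(0,1],\qquad
w|_{t=0}=(1-\theta^2)\Omega .
\]
Both $\alpha$ and $\nu$ decrease with $t$, so $w$ is nondecreasing. Consequently
$y$, whose $t$-derivative is $(1-\nu^2)w$, is convex in $t$, and
\begin{equation}
j-u\le tw\le t. \label{eq:ju}
\end{equation}
Let $\psi:=\partial_m\Psi=\atanh(\theta\tanh t)$. Its $t$-derivative is
$\alpha$. For $0\le c\le1$, the value of $\eta$ at $ct$ is at most
$c^2\eta\le c^2$. Therefore
\begin{equation}
\psi\ge\alpha t,\qquad\psi\ge\theta\tanh t,\qquad
\psi\ge\theta t\int_0^1\frac{dc}{1+c^2}\ge\frac34\theta t. \label{eq:psi}
\end{equation}

There is a unique $t\in(0,t_\infty)$ with $t=\rho u$. For this $t$, combining
\eqref{eq:pyth} with $f(b)=d(b\|\nu)+ub-\log\cosh u$ gives
\begin{align}
\phi_\rho(m)&=\Psi(t,m)-\rho\log\cosh(t/\rho), \label{eq:phi}\\
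D_m(V)+\rho f(\nu_V(m))&=\phi_\rho(m)+D(V\|V_t|P_m)+\rho\,d(\nu_V(m)\|\nu)
\quad\text{for all }V. \label{eq:excess}
\end{align}

\subsection{An admissible channel}
Let $\kappa:=\max\{\Gamma(m),0\}/(j+J)\in[0,1)$. For $0\le t\le t_\infty$, define
$\bar V=(\bar\xi,\bar\zeta)$ by
\[
\bar J:=J+(1-\kappa)t,\qquad\bar\zeta:=\tanh\bar J,\qquad
\bar\xi:=\frac{\nu+\beta\bar\zeta}{\bar\beta}
=\xi-\frac\beta{\bar\beta}(\zeta-\bar\zeta).
\]
Then $\nu_{\bar V}(m)=\nu$ and $0\le\bar\xi\le\xi\le\theta\le\bar\zeta$. For
$m\ge m_0$, we have $\bar V=V_t$. We claim that $\bar V\in\cV(m)$.

First we check \eqref{eq:adm} at $\pi=-1$, where it reads
$d(-\bar\zeta\|\nu)\le d(-\theta\|z)$. Equality holds at $t=0$, and
\[
\partial_t\,d(-\bar\zeta\|\nu)=(1-\bar\zeta^2)(\bar J+u)\,[1-\kappa-\Lambda(t)],
\qquad
\Lambda(t):=w\cdot\frac{\sinh(\bar J+u)}{\bar J+u}\cdot
\frac{\cosh\bar J}{\cosh u}.
\]
Here $\Lambda(0)=(1+m)\theta\Omega/(j+J)\ge1-\kappa$. The last two factors of
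$\Lambda$ are at least one, so $\Lambda(t)\ge1-\kappa$ whenever
$w(t)\ge1-\kappa$. If $w(t)<1-\kappa$, then $\bar J+u$ increases on $[0,t]$. All
three factors are then nondecreasing there, so again
$\Lambda(t)\ge\Lambda(0)\ge1-\kappa$. This proves the case $\pi=-1$.

Next, write $\nu_{\bar V}(\pi)=\bar\alpha(\pi-c)$, where $\bar\alpha>0$ and
$c=(\bar\zeta-\bar\xi)/(\bar\zeta+\bar\xi)\ge0$. Let $G(\pi)$ be the right side
of \eqref{eq:adm} minus the left side. Both $G$ and its derivative vanish at
$\pi=m$. Its second derivative is
\[
\frac1{\theta^{-2}-\pi^2}-\frac1{\bar\alpha^{-2}-(\pi-c)^2},
\]
which has the sign of the nondecreasing function
$\bar\alpha^{-2}-\theta^{-2}-c^2+2c\pi$. So for some $\pi_1\in[-1,1]$, $G$ is
strictly concave on $[-1,\pi_1]$ and convex on $[\pi_1,1]$. If $m\le\pi_1$, we
would have $G(-1)<0$, which has been excluded. Hence $m>\pi_1$, and $G\ge0$ on
$[\pi_1,1]$. By concavity, $G\ge0$ on $[-1,\pi_1]$ as well. The claim follows.

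From now on, $t$ is the solution of $t=\rho u$, regarded as a function of $m$.
The second derivative of $\log\cosh$ is at most $1-\theta^2$ on $[J,\infty)$,
and that of $f$ is at most $1/(1-\theta^2)$ on $[0,\theta]$. Therefore
\[
d(\bar\zeta\|\zeta)\le\tfrac12(1-\theta^2)\kappa^2t^2,\qquad
\zeta-\bar\zeta\le(1-\theta^2)\kappa t,\qquad
d(\bar\xi\|\xi)\le\frac{(\xi-\bar\xi)^2}{2(1-\theta^2)}.
\]
Substituting $\bar V$ into \eqref{eq:excess} and using
$\beta+\beta^2/\bar\beta=\beta/\bar\beta$ gives
\begin{equation}
\bar\phi_\rho(m)-\phi_\rho(m)\le
\beta\,d(\bar\zeta\|\zeta)+\bar\beta\,d(\bar\xi\|\xi)
\le\frac12(1-\theta^2)t^2\kappa^2\,\frac{1-m}{1+m}. \label{eq:pen}
\end{equation}
In particular, $\bar\phi_\rho=\phi_\rho$ on $[m_0,1]$.

\subsection{Concavity}
The right side of \eqref{eq:phi} is stationary in $t$, so $\phi_\rho'=\psi$.
Differentiating $\nu(t,m)=\tanh(t/\rho)$ and using \eqref{eq:ju}, we obtain
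\[
0<t'=\frac{\alpha t}{(1-\nu^2)(tw+u)}\le\frac{\alpha t}{(1-\nu^2)j}.
\]
By \eqref{eq:y} and \eqref{eq:psi},
\[
\phi_\rho''=\alpha t'\le\frac{\theta\psi}{(1+\eta)(1-\nu^2)j}.
\]
By \eqref{eq:y} and \eqref{eq:ju},
$\eta(1-\nu^2)=y\,[\tanh(t+u)-\nu]\ge y^2$. With $q:=zy\Omega$, this gives
\[
(1+\eta)(1-\nu^2)\ge1-z^2+2zy=(1+2q)/\Omega .
\]
The slope of $\phi_\rho$ with respect to $a$ is $\mu(m):=\psi/(\theta j)>0$.
Since $j'=\theta\Omega$, we conclude that
\begin{equation}
-\mu'\ge\frac{\Omega}{j^2}\cdot\frac{2q\psi}{1+2q}>0. \label{eq:curv}
\end{equation}
Thus $\phi_\rho$ is concave in $a$, and the lemma holds for $m\ge m_0$ with
$\mu=\mu(m^*)$.

\subsection{Curvature below the threshold}
Let $m\le m_0$. We first show that
\begin{equation}
q\le\tfrac23t. \label{eq:q}
\end{equation}
Because $\tanh(x)/x$ decreases, $\nu(mJ,m)\ge0$, so $t_\infty\ge mJ$. The
convexity of $y$ in $t$ then gives $y\le zt/(mJ)$, and it suffices to show that
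$mJ\ge\frac32z^2\Omega$. From $\Gamma(m)\ge0$, we have
$mJ\ge(1+m)z\Omega-mj$. If $z\le2/3$, the bound $j\le z\Omega$ gives
$mJ\ge z\Omega\ge\frac32z^2\Omega$. If $z>2/3$, we use
$2j\le1+j^2\le\Omega$ and $m\ge z$ to get
\[
mJ\ge\Omega\,[z+m(z-\tfrac12)]\ge\Omega z(z+\tfrac12)\ge\tfrac32z^2\Omega .
\]
This proves \eqref{eq:q}.

Let $\tau:=\min\{\tanh t,5/8\}$. By \eqref{eq:psi} and \eqref{eq:q},
\[
\theta\tau q\cdot\frac{1+2q}{2q\psi}
=\frac{\theta\tau}{2\psi}+\frac{\theta\tau q}{\psi}
\le\frac12+\frac58\cdot\frac43\cdot\frac23=\frac{19}{18}.
\]
Since $\Omega'=2\theta z\Omega^2$, \eqref{eq:curv} becomes
\begin{equation}
-\mu'\ge\frac9{19}\cdot\frac{\Omega'\,\tau y}{j^2}. \label{eq:curv2}
\end{equation}
We need two properties of $\tau y$. First, \eqref{eq:y} implies
$\tau y\ge(1-\theta^2)t^2$, because $\sinh^2t\ge t^2$ and
$\frac58\sinh t\cosh t\ge\frac58(t+\frac23t^3)\ge t^2$. Second, $\tau y/m$ is
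nondecreasing in $m$. Indeed, $t$ and $u=t/\rho$ increase with $m$, and by
\eqref{eq:y},
\[
\frac y\nu=\frac{1-\theta^2}2\Big[\frac{\sinh((1+2\rho)u)}{\sinh u}-1\Big]
\]
increases with $u$. Hence so does $y/z=y/(y+\nu)$. Combining these properties
with \eqref{eq:curv2} gives, with $t$ evaluated at $m$,
\begin{equation}
-\mu'(s)\ge\frac9{19}(1-\theta^2)t^2\,\frac sm\cdot\frac{\Omega'_s}{j_s^2}
\qquad\text{for }m\le s\le m_0. \label{eq:curv3}
\end{equation}

\subsection{Completion of the proof}
Fix $0<m<m_0$, and put $\Xi:=(1-\theta^2)t^2(\Omega_0-\Omega)^2$. The gap at $m$
between $\phi_\rho$ and its tangent at $m_0$, in the variable $a$, is
\[
\Upsilon:=\phi_\rho(m_0)+\mu(m_0)[a(m)-a(m_0)]-\phi_\rho(m)
=\int_m^{m_0}(-\mu'(s))\,[a(s)-a(m)]\,ds .
\]
We have
$a(s)-a(m)\ge\frac12(z_s^2-z^2)=(\Omega_s-\Omega)/(2\Omega_s\Omega)$, and
$s/(\Omega_sj_s^2)$ is decreasing in $s$. So \eqref{eq:curv3} gives
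\begin{equation}
\Upsilon\ge\frac9{19}\cdot\frac{m_0\,\Xi}{4m\,\Omega\,\Omega_0\,j_0^2}.
\label{eq:margin}
\end{equation}
On the other hand,
$\Gamma(m)=\int_m^{m_0}(1+s)\theta\Omega'_s\,ds\le(1+m_0)\theta(\Omega_0-\Omega)$.
With \eqref{eq:chord}, this yields
$\kappa\le\frac{1+m_0}{1+m}\cdot\frac{\Omega_0-\Omega}{\Omega_0}$. By
\eqref{eq:pen} and \eqref{eq:margin},
\begin{align*}
\frac{\bar\phi_\rho(m)-\phi_\rho(m)}{\Upsilon}
&\le\frac{19}9\cdot\frac{2m(1-m)\Omega}{(1+m)^3}\cdot
\frac{(1+m_0)^2}{m_0}\cdot\frac{j_0^2}{\cosh^2j_0}\\
&\overset{(a)}{\le}\frac{19}9\cdot\frac{27}{128}\cdot\frac92\cdot\frac{10}{21}<1,
\end{align*}
where $(a)$ uses the following three bounds:
\begin{itemize}
\item $\Omega\le1/(1-m^2)$, and $2m/(1+m)^4$ has maximum $27/128$ at $m=1/3$;
\item $(1+m_0)^2/m_0\le9/2$, since $1/2<m_0<1$;
\item $\cosh^2x\ge1+x^2+x^4/3\ge(1+2/\sqrt3)x^2\ge2.1x^2$.
\end{itemize}
Thus $\bar\phi_\rho(m)$ lies below the tangent at $m_0$. At $m=0$, the same
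holds by concavity. Finally, for $m^*\ge m_0$, concavity places the tangent at
$m^*$ above the tangent at $m_0$ wherever $a\le a(m_0)$. This proves the lemma.
\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{LTK16} S.-H. Lee, V. Y. F. Tan, and A. Khisti, ``Streaming data
transmission in the moderate deviations and central limit regimes,''
arXiv:1512.06298, 2015.
\bibitem{LTK17} S.-H. Lee, V. Y. F. Tan, and A. Khisti, ``Exact moderate
deviation asymptotics in streaming data transmission,'' arXiv:1604.06848, 2016.
\bibitem{MW67} B. Masnick and J. Wolf, ``On linear unequal error protection
codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~13, 1967.
\bibitem{Bas79} L. A. Bassalygo, V. A. Zinov'ev, V. V. Zyablov, M. S. Pinsker,
and G. Sh. Poltyrev, ``Bounds for codes with unequal protection of two sets of
messages,'' \emph{Probl. Peredachi Inf.}, vol.~15, 1979.
\bibitem{BNZ09} S. Borade, B. Nakibo\u{g}lu, and L. Zheng, ``Unequal error
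protection: An information-theoretic perspective,'' \emph{IEEE Trans. Inf.
Theory}, vol.~55, 2009; arXiv:0803.2570.
\bibitem{NGZC13} B. Nakibo\u{g}lu, S. K. Gorantla, L. Zheng, and T. P. Coleman,
``Bit-wise unequal error protection for variable length block codes with
feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1101.1934.
\bibitem{Csi80} I. Csisz\'ar, ``Joint source-channel error exponent,''
\emph{Probl. Control Inf. Theory}, vol.~9, 1980.
\bibitem{Cov72} T. M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~18, 1972.
\bibitem{KS80} J. K\"orner and A. Sgarro, ``Universally attainable error
exponents for broadcast channels with degraded message sets,'' \emph{IEEE Trans.
Inf. Theory}, vol.~26, 1980.
\bibitem{KM11} Y. Kaspi and N. Merhav, ``Error exponents for broadcast channels
with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
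\bibitem{AM18} R. Averbuch and N. Merhav, ``Exact random coding exponents and
universal decoders for the asymmetric broadcast channel,'' \emph{IEEE Trans.
Inf. Theory}, vol.~64, 2018; arXiv:1702.08003.
\bibitem{Tan26} V. Y. F. Tan, ``Second-order asymptotics for the scalar Gaussian
broadcast channel,'' arXiv:2611.01583, 2026.
\bibitem{SGB67} C. E. Shannon, R. G. Gallager, and E. R. Berlekamp, ``Lower
bounds to error probability for coding on discrete memoryless channels. I,''
\emph{Inf. Control}, vol.~10, 1967.
\bibitem{KM77} J. K\"orner and K. Marton, ``Comparison of two noisy channels,''
in \emph{Topics in Information Theory}, North-Holland, 1977.
\bibitem{WZ73} A. D. Wyner and J. Ziv, ``A theorem on the entropy of certain
binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory},
vol.~19, 1973.
\bibitem{CK11} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding
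Theorems for Discrete Memoryless Systems}, 2nd ed., Cambridge Univ. Press, 2011.
\bibitem{BLM13} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration
Inequalities}, Oxford Univ. Press, 2013.
\end{thebibliography}
\end{document}
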